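# On the failure of a dimension-independent error bound for the semiclassical trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Primack and Smilansky proposed that the error of Gutzwiller's trace formula, in units of the mean level spacing, grows at most like $|\ln\hbar|$ for any number $d$ of freedoms. We prove that this fails for smooth, uniformly hyperbolic maps. For cat maps carrying an analytic phase we find the exact asymptotics of the mean imaginary part of the semiclassical levels: it is an explicit multiple of $\hbar^{3-d}$ spacings. For an open set of desymmetrized maps of this kind with $d\ge4$, the random matrix hypothesis behind the logarithmic bound forces an algebraic error in the counting function. With Gaussian smoothing and $d\ge6$ the error is exponentially large, with no hypothesis on the spectrum. For $d\ge11$ we construct an $\hbar$-independent Anosov map, with no added phase, for which the formula truncated at the Heisenberg time has an exponentially large error along a sequence $\hbar\to0$.

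## 1. Introduction

The trace formula [1] is the main tool for computing the levels of a chaotic system from classical data. It neglects terms of order $\hbar^2$ in the energy, while the mean spacing is of order $\hbar^d$. This suggests an error of $\hbar^{2-d}$ spacings, which would make the formula useless for individual levels in high dimensions.

Primack and Smilansky [2] argued that the true error is far smaller. They studied the mean square difference $\delta^{(2)}$ between the quantum and semiclassical counting functions. They assumed a random matrix form factor, and extrapolated data for Sinai billiards with $d=2,3$ to the Heisenberg time. Their conclusion was that $\delta^{(2)}=O(|\ln\hbar|)$ in every dimension, so that algebraic errors are excluded. In support they noted that this accuracy is reached with no periodic orbits at all, and that the orbits should not make matters worse.

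Later estimates of the error have been heuristic or numerical. Dahlqvist [3] argued that diffraction eventually prevents the resolution of levels in the planar Sinai billiard. Kaplan [4] used a Brownian motion model to predict that $d=3$ is marginal and that levels are not resolved for $d\ge4$. Both conclusions are compatible with a logarithmic bound. It was understood early that complex semiclassical levels would make long orbit sums grow exponentially [5], and such growth was seen numerically for the discontinuous baker's map [6].

On the rigorous side, the trace formula is known to hold up to logarithmic times [7, 8]. Faure and Tsujii [9] showed that the orbit sum of an Anosov map is governed by finitely many eigenvalues, which approach the unit circle as $\hbar\to0$. A related construction for geodesic flows is given in [10]. We know of no proof that the error diverges for a smooth chaotic system.

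The purpose of this paper is to supply such proofs. We obtain three results.

- **A.** For a cat map with any non-constant analytic phase, the semiclassical levels lie off the real axis by a mean distance of order $\hbar^{3-d}$ spacings or more. The mean of their imaginary parts is computed exactly to leading order.
- **B.** For an open set of phases with an exchange symmetry and $d\ge4$, the random matrix hypothesis and the logarithmic bound cannot both hold. For suitable smoothings $\delta^{(2)}$ is exponentially large unconditionally.
- **C.** For $d\ge11$ there is a smooth Anosov map, with no added phase, for which the measure of [2] exceeds $\exp(c\hbar^{9-d})$ along a sequence $\hbar\to0$.

In section 2 we define the error measures and relate them to the moduli of the semiclassical eigenvalues. The three results are derived in section 3, and their scope is discussed in section 4.

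## 2. Measures of the semiclassical error

A quantum map on a torus with $D$ coordinates is a unitary operator $U$ on a space of dimension $N^D$, where $\hbar=1/(2\pi N)$. It corresponds to an autonomous system with $d=D+1$ freedoms. We write $\mathrm{Tr}$ for the full trace, and $\mathrm{tr}$ for the trace over the space under study, which may be one symmetry class. The dimension $M\asymp\hbar^{1-d}$ of that space is the Heisenberg time. Throughout, $N$ is large, and the positive constants $c,C$ do not depend on $N$ or on the time $n$.

Let $e^{i\omega_j}$ be the eigenvalues of $U$ and let $T_n=\mathrm{tr}\,U^n$. The oscillating part of the counting function is $\pi^{-1}\mathrm{Im}\sum_{n\ge1}\overline{T_n}e^{in\omega}/n$. The trace formula replaces $T_n$ by a periodic orbit sum $G_n$. By Parseval's theorem, the measure of [2] and its value with all orbits omitted are

$$\delta^{(2)}=\frac1{2\pi^2}\sum_{n\ge1}w\!\left(\frac nM\right)\frac{|T_n-G_n|^2}{n^2},\qquad \delta_0^{(2)}=\frac1{2\pi^2}\sum_{n\ge1}w\!\left(\frac nM\right)\frac{|T_n|^2}{n^2}.\tag{1}$$

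The weight $w$ describes smoothing over about one spacing. A *sharp* cutoff is the indicator of $t\le\tau$; the choice made in [2] is $\tau=1$. A *soft* cutoff is $w(t)=e^{-t^\alpha}$ with $\alpha>1$; the case $\alpha=2$ turns the steps into error functions. A random matrix form factor gives $\delta_0^{(2)}=O(|\ln\hbar|)$.

For the cat maps below we shall find $M$ complex numbers $\lambda_j=e^{i\omega_j^{\rm sc}}$, close to the unit circle, such that

$$G_n=p_n+r_n,\qquad p_n=\sum_{j=1}^M\lambda_j^n,\tag{2}$$

with $r_n$ decaying exponentially in $n$. The $1/\lambda_j$ are then the only zeros of the semiclassical determinant $\exp(-\sum G_nz^n/n)$ in a disc of radius greater than 1. So the $\omega_j^{\rm sc}$ are the semiclassical levels. However they are matched with the quantum levels, their mean error in units of the spacing obeys

$$\epsilon^{(1)}\equiv\frac1{2\pi}\sum_j|\omega_j-\omega_j^{\rm sc}|\ \ge\ \frac1{2\pi}\Big|\sum_j\ln|\lambda_j|\Big|.\tag{3}$$

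We next show that eigenvalues outside the unit circle must be visible in the truncated counting function. Put

$$m_+=\sum_j\ln_+|\lambda_j|,\qquad \rho=\sum_n|r_n|,\qquad B_\tau^2=\sum_{n\le\tau M}\frac{|G_n|^2}{n^2}.$$

Let $Q(z)=\prod_j(1-\lambda_jz)$ and $E(z)=-\sum_{n\le\tau M}p_nz^n/n$.

Take first $\tau=1$, and let $y>0$. By Jensen's formula, the mean of $\ln|Q|$ on $|z|=e^{-y}$ is at least $m_+-My$. Since $Q$ is a Taylor polynomial of $e^E$, its $L^2$ norm on that circle is at most that of $e^E$. Also $|E|\le B_1(2y)^{-1/2}+\rho$ there. The choice $y=(B_1/M)^{2/3}$ gives

$$m_+\le2(MB_1^2)^{1/3}+\rho.\tag{4}$$

For $\tau>1$ more is true. Consider the functions of the angle

$$u_y=\ln_+|Q(e^{-y+i\omega})|,\qquad f=|E(e^{i\omega})|+\ln2.$$

Let $\mathcal P$ be the Poisson integral for the radius $e^{-y}$. The entire function $Qe^{-E}-1$ vanishes at the origin to order at least $\tau M$, and its modulus on the unit circle is at most $e^{u_0+f}$. Subharmonicity gives

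$$u_y\le2\mathcal Pf+(\mathcal Pu_0-\tau My)_+.$$

The function $\ln|z^{-M}Q|$ is subharmonic outside $|z|=e^{-y}$, including at infinity. Hence $u_0\le My+\mathcal Pu_y$.

Let $\Psi(s)$ be the angular mean of $(u_0-s)_+$. Put $\kappa=(1+\tau)/2$ and $y=s/(\kappa M)$. The last two inequalities, together with convexity and $(x-a)_+\le x^2/4a$, give

$$\Psi(s)\le\frac{\kappa\|f\|_2^2}{(\kappa-1)s}+\Psi(\tau s/\kappa).$$

Since $\tau>\kappa$ and $\Psi$ vanishes for large arguments, iteration yields $\Psi(s)\le C_\tau\|f\|_2^2/s$. By Jensen's formula $m_+\le s+\Psi(s)$. Taking $s=\|f\|_2$, we obtain

$$m_+\le C_\tau(1+B_\tau+\rho),\qquad\tau>1.\tag{5}$$

For longer times we use Turán's second main theorem [11, chapter 5]. For any complex $\lambda_1,\dots,\lambda_M$ and any integer $k\ge0$,

$$\max_{k<n\le k+M}|p_n|\ge\left(\frac{M}{8e(k+M)}\right)^{M}\max_j|\lambda_j|^k,\qquad\text{provided }\max_j|\lambda_j|\ge1.\tag{6}$$

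## 3. Analytical results

**The systems.** Let $K$ be a symmetric integer $D\times D$ matrix with even diagonal and all eigenvalues greater than 2. The cat map $(q,p)\mapsto(Kq+p,-q)$ is Anosov. Its orbits obey

$$(Hq)_t\equiv Kq_t-q_{t+1}-q_{t-1}=0\pmod 1.$$

Write $K=\Lambda+\Lambda^{-1}$, where $\Lambda$ is symmetric with smallest eigenvalue $\Lambda_0>1$. The inverse of $H$ is convolution with $g_t=g\Lambda^{-|t|}$, where $g=(K^2-4)^{-1/2}$. We put $\Delta_g=\nabla\cdot g\nabla$.

The quantum map [12] acts on functions of $x\in N^{-1}\mathbb Z^D/\mathbb Z^D$:

$$U=U_0e^{i\phi(x)},\qquad U_0(x',x)=(iN)^{-D/2}e^{2\pi iN(x\cdot Kx/2-x'\cdot x)}.\tag{7}$$

Here $\phi$ is a fixed real analytic periodic function. It is a term of order $\hbar$ in the Hamiltonian, like a weak magnetic field or a reflection phase. We write $\|\phi\|$ for the sum of the moduli of its Fourier coefficients, and $\Phi=\sum_{t=0}^{n-1}\phi(q_t)$.

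Let $R$ exchange the first two coordinates. In the *symmetric case*, $RK=KR$ and $\phi\circ R=\phi$, and we may restrict to a class $R=\pm1$.

For $S=1$ or $S=R$, restrict $H$ to sequences with $q_{t+n}=Sq_t$. It becomes an even, positive definite integer matrix. Its determinant $\det(\Lambda^n+\Lambda^{-n}-2S)$ is the usual stability determinant. The Gutzwiller sum, with the standard phase for the term of order $\hbar$ [13], is

$$G_n[S]=(\det H)^{-1/2}\sum_{Hq\equiv0}e^{-\pi iNq\cdot Hq+i\Phi(q)}.\tag{8}$$

For the full spectrum $G_n=G_n[1]$. For a class, $G_n=\frac12(G_n[1]\pm G_n[R])$ [14].

**A transfer operator for the orbit sum.** Let $e_\xi=e^{2\pi i\xi\cdot x}$ for $\xi\in\mathbb Z^D$. The reciprocity law for Gauss sums [15] reads

$$\mathrm{Tr}\,(S\,U_0e_{\xi_{n-1}}\cdots U_0e_{\xi_0})=\frac{e^{-\pi i\xi\cdot H^{-1}\xi/N}}{\sqrt{\det H}}\sum_{Hq\equiv0}e^{-\pi iNq\cdot Hq+2\pi i\xi\cdot q}.\tag{9}$$

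The trace formula omits the exponential in front of the sum. We cancel this factor with an auxiliary degree of freedom. The device is a version of Faure's factorization of the prequantum cat map [16].

Let $\mathcal B$ be the Hilbert space of holomorphic functions on $\{y\in\mathbb C^D:|\mathrm{Im}\,y|<1\}$ that are square integrable with weight $e^{-2|\mathrm{Re}\,y|}$. Define $\Gamma u(y)=u(\Lambda^{-1}y)$, $Su(y)=u(Sy)$ and $Y=\nabla_y+2\pi igy$. For real $\eta$,

$$e^{\eta\cdot Y}u(y)=e^{2\pi i\eta\cdot g(y+\eta/2)}u(y+\eta),\qquad\|e^{\eta\cdot Y}\|\le e^{C|\eta|}.\tag{10}$$

By Cauchy's estimates, each derivative of $u$ is $O(e^{|\mathrm{Re}\,y|}\|u\|)$ in any narrower tube. So, for a polynomial $\Upsilon$, the functional $u\mapsto(\Upsilon(Y)\Gamma^{1/2}u)(y)$ has a norm that is square integrable against the weight. Thus $\Upsilon(Y)\Gamma^{1/2}$ is Hilbert–Schmidt, and $\Upsilon(Y)\Gamma$ is of trace class.

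On functions vanishing to order $k$ at the origin, Taylor's formula gives $\|\Gamma^n\|=O(\Lambda_0^{-kn})$. The nonzero spectrum of $S\Gamma^n$ is therefore its spectrum on polynomials, and $\mathrm{Tr}\,S\Gamma^n=1/\det(1-S\Lambda^{-n})$. More generally,

$$\mathrm{Tr}\,(S\,e^{\eta_{n-1}\cdot Y}\Gamma\cdots e^{\eta_0\cdot Y}\Gamma)=e^{\pi i\eta\cdot H^{-1}\eta}\,\mathrm{Tr}\,S\Gamma^n.\tag{11}$$

Indeed, the product is an affine substitution multiplied by a plane wave. Conjugation by a real translation and a plane wave turns it into $S\Gamma^n$ times the value of the multiplier at the fixed point. With $\eta_{t+n}=S\eta_t$, the orbit of the fixed point is $y_t=\sum_{s>t}\Lambda^{t-s}\eta_s$. Inserting it in (10) gives (11).

Write $e^{i\phi}=\sum c_\xi e_\xi$, and for small real $h$ put

$$\mathcal L=\sum_\xi c_\xi\,U_0e_\xi\otimes e^{h\xi\cdot Y}\Gamma.\tag{12}$$

The $c_\xi$ decay exponentially. Hence $\mathcal L$ and each of its $h$-derivatives have norm $O(1)$ and trace norm $O(N^D)$. Moreover $\mathcal L$ commutes with $S\otimes S$. At $h=N^{-1/2}$, equations (9) and (11) give the exact identity

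$$G_n[S]=\det(1-S\Lambda^{-n})\;\mathrm{Tr}\,(S\otimes S)\mathcal L^n.\tag{13}$$

We use (13) to define $G_n$ for other $h$ too, and put $\varepsilon=h^2/2\pi$. The physical value is $\varepsilon=\hbar$.

Fix $\theta\in(\Lambda_0^{-1},1)$. At $h=0$ we have $\mathcal L=U\otimes\Gamma$. Its resolvent is bounded, uniformly in $N$, on the circle of radius $\theta$ and outside the open disc of radius $\theta\Lambda_0$. This persists for small $h$.

In the class under study $\mathcal L$ therefore has exactly $M$ eigenvalues $\lambda_j$ of modulus greater than $\theta$. Contour integrals over the two circles bound the rest of the trace by $O(N^D\theta^n)$, and $p_n$ by $O(N^D\theta^n\Lambda_0^n)$. The determinant in (13) is $1+O(\Lambda_0^{-n})$. So (2) holds, with

$$\partial_h^kr_n=O(N^D\theta^n)\quad\text{for each }k\ge0,\qquad r_n|_{h=0}=0.\tag{14}$$

**Reduction to the quantum space.** Let $P$ send $u$ to the constant $u(0)$, and let $\bar P=1-P$. By the Schur complement formula, the $1/\lambda_j$ are the zeros in $|z|\le1/\theta$ of

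$$\det(1-zU-\Sigma(z)),\qquad\Sigma(z)=\sum_{\ell\ge1}z^\ell\Sigma_\ell.\tag{15}$$

Here $\Sigma_1=P\mathcal LP-U$ and $\Sigma_\ell=P\mathcal L(\bar P\mathcal L)^{\ell-1}P$ for $\ell\ge2$. The operator $1-z\bar P\mathcal L\bar P$ has a uniformly bounded inverse in this disc. So $\Sigma$ and its $h$-derivatives are uniformly bounded there, and $\Sigma=0$ at $h=0$.

To identify $\Sigma_\ell$, write $\mathcal L=(U\otimes1)\sum_x|x\rangle\langle x|\otimes L(x)$. By (10), $PL(x_{n-1})\cdots L(x_0)P=F_nP$, where

$$F_n=e^{-i\Phi}e^{-i\varepsilon\mathcal D/2}e^{i\Phi},\qquad\mathcal D=\sum_{s,t=0}^{n-1}\nabla_s\cdot g_{s-t}\nabla_t.$$

Define functions $\sigma_\ell$ by $\sigma_1P=PL(x_0)P-P$ and $\sigma_\ell P=PL(x_{\ell-1})\bar P\cdots\bar PL(x_0)P$. For a time interval $J$, let $\sigma_J$ be $\sigma_{|J|}$ evaluated on the variables in $J$. Inserting $P+\bar P$ between all factors gives

$$F_n=\sum_{\{J_i\}}\prod_i\sigma_{J_i},\tag{16}$$

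a sum over families of disjoint intervals in $[0,n-1]$.

For a function $f(x)$ put $f(t)=U^{-t}fU^t$. Let $[\,\cdot\,]$ be the linear map sending $\prod_tf_t(x_t)$ to the time-ordered product $f_{\ell-1}(\ell-1)\cdots f_0(0)$. Then $\Sigma_\ell=U^\ell[\sigma_\ell]$.

By (16) and induction on the length, $\sigma_\ell$ is even in $h$. Write $\sigma_\ell=\varepsilon\sigma'_\ell+\varepsilon^2\sigma''_\ell+\cdots$. The coefficients are polynomials in derivatives of $\phi$, independent of $N$. The corresponding expansion of $\Sigma(z)$ has a uniform remainder $O(\varepsilon^3)$. By Cauchy's estimate, $[\sigma'_\ell]$ and $[\sigma''_\ell]$ have norm $O(\theta^\ell)$.

Expand $\ln F_n=\varepsilon\Phi_1+\varepsilon^2\Phi_2+\cdots$. From (16),

$$\Phi_1=\sum_J\sigma'_J,\qquad\Phi_2=\sum_J\sigma''_J-\frac12\sum_{J\cap J'\ne\emptyset}\sigma'_J\sigma'_{J'}.\tag{17}$$

These can also be computed directly. Put $(f_1,f_2)=\sum_{s,t}\nabla_sf_1\cdot g_{s-t}\nabla_tf_2$. The function $\Theta=i\Phi+\ln F_n$ obeys $\partial_\varepsilon\Theta=-\frac i2(\mathcal D\Theta+(\Theta,\Theta))$. Hence

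$$\Phi_1=\tfrac12\mathcal D\Phi+\tfrac i2(\Phi,\Phi),\qquad\mathrm{Re}\,\Phi_2=\tfrac18\mathcal D(\Phi,\Phi)+\tfrac14(\Phi,\mathcal D\Phi).\tag{18}$$

Comparing the two expressions for $\Phi_1$ gives

$$\sigma'_1=\tfrac12\Delta_g\phi+\tfrac i2\nabla\phi\cdot g\nabla\phi,\qquad\sigma'_\ell=i\nabla\phi(x_{\ell-1})\cdot g_{\ell-1}\nabla\phi(x_0)\quad(\ell\ge2).\tag{19}$$

**Traces of products.** Consider the Weyl operators $W\psi(x)=e^{2\pi i\xi\cdot x}\psi(x+\zeta/N)$, with $\xi,\zeta\in\mathbb Z^D$. Direct calculation gives three facts.

- Under products and conjugation by $U_0$ they transform like the characters $e^{2\pi i(\xi\cdot q+\zeta\cdot p)}$, up to phases that tend to 1 for fixed labels.
- Conjugation by $e^{i\phi}$ multiplies $W$ by $e^{i\phi(x+\zeta/N)-i\phi(x)}$. In the Fourier norm $\|\cdot\|$, this factor is at most $e^{2\|\phi\|}$ and tends to 1.
- The numbers $N^{-D}\mathrm{Tr}\,W$ and $N^{1-D}\mathrm{Tr}\,RW$ have modulus at most 1. They tend to the mean of the character over phase space and over the subtorus fixed by $R$, respectively.

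Denote these means by $\langle\cdot\rangle$ and $\langle\cdot\rangle_R$. For analytic $f_i$ and fixed times it follows that

$$N^{-D}\,\mathrm{Tr}\prod_if_i(t_i)\to\Big\langle\prod_if_i(q_{t_i})\Big\rangle,\qquad N^{1-D}\,\mathrm{Tr}\,R\prod_if_i(t_i)\to\Big\langle\prod_if_i(q_{t_i})\Big\rangle_R.\tag{20}$$

It also follows that $[\sigma'_\ell]$ is a combination of Weyl operators whose coefficients have total modulus

$$O\big(\Lambda_0^{-\ell}e^{2\ell\|\phi\|}\big).\tag{21}$$

**The sum rule.** Apply Jensen's formula on $|z|=1/\theta$ to (15) and to $\det(1-zU)$, and subtract. This shows that $\sum_j\ln|\lambda_j|$ is the mean over that circle of the real part of

$$\Xi(z)=\mathrm{tr}\ln\big(1+(zU-1)^{-1}\Sigma(z)\big).$$

On the circle, $(zU-1)^{-1}=\sum_{m\ge1}(zU)^{-m}$. Therefore

$$\sum_j\ln|\lambda_j|=\mathrm{Re}\,(\hbar I_1+\hbar^2I_2)+O(\hbar^3N^D),\tag{22}$$

where

$$I_1=\sum_\ell\mathrm{tr}[\sigma'_\ell],\qquad I_2=\sum_\ell\mathrm{tr}[\sigma''_\ell]-\frac12\sum_{\ell,\ell'}\sum_{m=1}^{\ell+\ell'-1}\mathrm{tr}\,U^{\ell-m}[\sigma'_\ell]U^{m-\ell}[\sigma'_{\ell'}].$$

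Put $a=\Delta_g\phi/4\pi$. Let $v$ be the mean of $a^2$ over the torus, and let $b$ be the mean of $a$ over the plane $Rx=x$.

Consider $I_1$. The trace of a product of two Hermitian operators is real. By (19), the real part of $\sum_\ell\mathrm{Tr}[\sigma'_\ell]$ is thus exactly $\frac12\mathrm{Tr}\,\Delta_g\phi$, which is exponentially small in $N$.

For a symmetry class we also need the traces with $R$ inserted. Assume $e^{2\|\phi\|}<\Lambda_0$. Then (21) allows us to take the limit (20) term by term. All the limits are imaginary except that of $\frac12\Delta_g\phi$. In the class $R=\pm1$ this gives

$$\hbar\,\mathrm{Re}\,I_1=\pm\tfrac12bN^{D-2}+o(N^{D-2}).$$

Consider $I_2/M$. Its terms are $O(\theta^\ell)$ and $O(\theta^{\ell+\ell'})$ uniformly in $N$, so the limit can again be taken term by term. The traces containing $R$ drop out by (20). The index $m$ lists exactly the positions of an interval of length $\ell$ that meets a given interval of length $\ell'$. By (17), $I_2/M$ therefore tends to $\lim_{n\to\infty}\langle\Phi_2\rangle/n$.

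For $t\ne0$ the matrix $\partial q_t/\partial p_0=g(\Lambda^t-\Lambda^{-t})$ is integer and nonsingular. So for $s\ne t$ the pair $(q_s,q_t)$ is uniformly distributed. Each term of $\mathcal D(\Phi,\Phi)$ is a derivative of a periodic function of at most two positions, and has mean zero. In $(\Phi,\mathcal D\Phi)$ only equal times survive, and each contributes $-\langle(\Delta_g\phi)^2\rangle$. Hence $\mathrm{Re}\,I_2/M\to-4\pi^2v$. Substitution in (22) proves our first result.

> **Result A.** *For every $d\ge2$ and every real analytic $\phi$, the full semiclassical spectrum of (7) satisfies*
> $$\frac1M\sum_j\ln|\lambda_j|=-(2\pi\hbar)^2\big(v+o(1)\big).\tag{23}$$
> *Here $v>0$ unless $\phi$ is constant, and $\epsilon^{(1)}\ge(v+o(1))N^{d-3}/2\pi$. In the symmetric case, if $e^{2\|\phi\|}<\Lambda_0$, the class $R=\pm1$ satisfies*
> $$\frac1M\sum_j\ln|\lambda_j|=(2\pi\hbar)^2\big(\pm b-v+o(1)\big).\tag{24}$$

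**The counting function.** The mean in (24) can be positive. Assume the symmetric case with

$$d\ge4,\qquad e^{2\|\phi\|}<\Lambda_0,\qquad\det\Lambda\le\Lambda_0^{2D-3},\qquad|b|>v,\tag{25}$$

and take the class whose sign is that of $b$.

These conditions are open in the symmetric phase $\phi$. Since $b$ is linear in $\phi$ and $v$ is quadratic, those on $\phi$ hold for all small nonzero multiples of any phase with $b\ne0$. An example is

$$K=4\cdot\mathbf 1,\qquad \phi=s\sum_{i<j}\cos2\pi(x^i-x^j),\qquad 0<s\le D^{-2}.$$

It has $b=-\pi s/\sqrt3$ and $v=\pi^2s^2D(D-1)/12$. Its other spatial symmetries can be removed by a small change of $\phi$.

Under (25) we have $m_+\ge cN^{D-2}$. To use (4) and (5) we must show that $\rho=o(N^{D-2})$. Both $G_n$ and $p_n$ are even in $h$, so (14) gives

$$r_n=\hbar r'_n+\hbar^2r''_n+O(\hbar^3N^D\theta^n),\qquad r'_n,\ r''_n=O(N^D\theta^n).$$

We need a second bound, independent of $N$. Up to a phase, every Weyl operator has the form $U_0^{-1}e_\zeta U_0e_\xi$. Expanding $U^n$ and using (9), we get

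$$|\mathrm{Tr}\,SU^nW|\le2^D\beta^n,\qquad\beta=e^{\|\phi\|}\sqrt{\det\Lambda}<\Lambda_0^{D-1}.\tag{26}$$

The same expansion, with $|\xi\cdot H^{-1}\xi|\le C\sum_t|\xi_t|^2$, shows that the coefficient of $\varepsilon$ in $G_n$ is $O(n\beta^n)$. For $p_n$, the argument principle gives

$$p_n-T_n=n\Big(\oint_{|z|=1/\theta}-\oint_{|z|=\theta}\Big)z^{-n}\,\Xi(z)\frac{dz}{2\pi iz}.$$

The coefficient of $\varepsilon$ here is $n\sum_\ell\mathrm{tr}\,U^n[\sigma'_\ell]$. It is $O(n\beta^n)$ by (21) and (26). Consequently

$$|r'_n|\le C\min(N^D\theta^n,\,n\beta^n)\le CN^{D-1}\big(n\,\theta^{(D-1)n}\beta^n\big)^{1/D}.$$

For $\theta$ close to $\Lambda_0^{-1}$ the last factor is summable. For fixed $n$, $r_n'$ is bounded. Dominated convergence gives $\sum|r'_n|=o(N^{D-1})$.

For fixed $n$, the coefficient of $\varepsilon^2$ in $G_n$ is bounded. That in $p_n/N^D$ is a uniformly convergent series of terms $N^{-D}\mathrm{Tr}\,SU^n\prod f_i(t_i)$, each of which tends to zero by (26). So $\sum|r''_n|=o(N^D)$, again by dominated convergence. This proves $\rho=o(N^{D-2})$.

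Now (4) gives $B_1^2\ge cN^{2D-6}$, and (5) gives $B_\tau^2\ge cN^{2D-4}$ for $\tau>1$. Also $B_\tau^2\le C(\delta^{(2)}+\delta_0^{(2)})$ whenever $w$ is bounded below on $[0,\tau]$.

Finally, take a soft cutoff with $\alpha<D/2$. By (24), $\max_j\ln|\lambda_j|\ge\gamma\equiv c\hbar^2$. Put $t=(\gamma M)^{1/(\alpha-1)}$ and apply (6) with $k=\lceil tM\rceil$. This gives a time $n$ with

$$\ln|p_n|\ge t^\alpha-O(M\ln N),\qquad\ln w(n/M)\ge-(t+2)^\alpha.$$

The condition on $\alpha$ makes $t^\alpha\gg M\ln N$. Since $|T_n|+|r_n|=O(M)$, this one term of (1) gives $\ln\delta^{(2)}\ge(1-o(1))t^\alpha$. We have proved the following.

> **Result B.** *Assume (25), and take the class whose sign is that of $b$. For all large $N$,*
> $$\delta^{(2)}+\delta_0^{(2)}\ge\begin{cases}c\,\hbar^{2(4-d)}&\text{for the sharp cutoff }\tau=1,\\ c\,\hbar^{2(3-d)}&\text{for a sharp cutoff }\tau>1\text{ or a soft cutoff.}\end{cases}\tag{27}$$
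> *For a soft cutoff with $1<\alpha<(d-1)/2$,*
> $$\delta^{(2)}\ge\exp\big(c\,\hbar^{(3-d)\alpha/(\alpha-1)}\big).\tag{28}$$
> *In particular, Gaussian smoothing gives $\delta^{(2)}\ge\exp(c\,\hbar^{2(3-d)})$ for $d\ge6$.*

**A map without an added phase.** One may ask whether the effect disappears when every potential is included in the classical dynamics. We now show that it does not.

Start with one coordinate, $K=4$ and $\phi=\cos4\pi x$. Let $G_n^\mu$ be the Gutzwiller sum of the nonlinear map with potential $\mu\hbar\phi$, computed from its own orbits. These solve $Hq+\mu\hbar\phi'(q)\equiv0$ and have amplitudes $\det(H+\mu\hbar\phi'')^{-1/2}$.

The diffeomorphism $q^0=q+\mu\hbar H^{-1}\phi'(q)$ of the $n$-torus carries them to the orbits of the cat map. Their actions are

$$-\tfrac12q^0\cdot Hq^0+\tfrac12\mu^2\hbar^2\phi'\cdot H^{-1}\phi'+\mu\hbar\Phi(q).$$

Expand everything except the first phase in a Fourier series in $q^0$. Use (9), and change variables back to $q$ in the Fourier coefficients. With $h=N^{-1/2}$ and $\eta_t=h(\xi_t-\mu\phi'(q_t)/2\pi)$, the result is

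$$G_n^\mu=\sum_\xi\mathrm{Tr}(U_0e_{\xi_{n-1}}\cdots U_0e_{\xi_0})\int dq\;e^{i\mu\Phi-2\pi i\xi\cdot q+\pi i\eta\cdot H^{-1}\eta}\left(\frac{\det(H+\mu\hbar\phi'')}{\det H}\right)^{1/2}.\tag{29}$$

We factorize the last term by the method of [17, 9]. For $\kappa$ near 4, define on the Hardy space of the unit disc

$$\mathcal C_l(\kappa)u(z)=(\kappa-z)^{1/2-l}\,u\big(1/(\kappa-z)\big).$$

Put $\kappa_t=4+\mu\hbar\phi''(q_t)$, and let $\Lambda_q$ be the expanding multiplier of the $n$-periodic recursion $y_{t+1}+y_{t-1}=\kappa_ty_t$. The $\mathcal C_l$ are of trace class, and Ruelle's fixed point formula [18] gives

$$\mathrm{Tr}\prod_t\mathcal C_l(\kappa_t)=\frac{\Lambda_q^{1/2-l}}{1-\Lambda_q^{-2}}.$$

Since $\det(H+\mu\hbar\phi'')=\Lambda_q+\Lambda_q^{-1}-2$, its square root is the sum of these traces for $l=0,1,2,3$ with signs $+,-,-,+$. Also $(\det H)^{-1/2}=\Lambda^{-n/2}\mathrm{Tr}\,\Gamma^n$. By (11),

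$$G_n^\mu=\mathrm{Tr}\,(\mathcal L_0^n-\mathcal L_1^n-\mathcal L_2^n+\mathcal L_3^n),$$

$$\mathcal L_l=\Lambda^{-1/2}\sum_\xi U_0e_\xi\otimes\int_0^1dq\;e^{i\mu\phi(q)-2\pi i\xi q}\,e^{h(\xi-\mu\phi'(q)/2\pi)Y}\Gamma\otimes\mathcal C_l\big(4+\mu\hbar\phi''(q)\big).$$

By (10), $e^{\eta Y}\Gamma$ is analytic in trace norm for small complex $\eta$. The integrals therefore decay exponentially in $\xi$. So each $\mathcal L_l$ is analytic for $|\mu|<1$, with norm $O(1)$ and trace norm $O(N)$.

At $\mu=0$, the operator $\mathcal L_0$ is the direct sum of $U_0$ and a part of spectral radius $\Lambda^{-1}$. The other three have spectral radius at most $\Lambda^{-1}$. As before, for $\mu$ in a fixed small disc,

$$G_n^\mu=\sum_{j=1}^N\lambda_j^n+O(N\theta^n).$$

The operator $\mathcal L_0$ commutes with the reflection $(x,y)\mapsto(-x,-y)$. The sum of $\ln\lambda_j$ over the even class is analytic in $\mu$, with first derivative $O(N)$. By Cauchy's estimate its second derivative is also $O(N)$.

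Put $\vartheta=4\pi g/N$. In first-order perturbation theory at $\mu=0$, the three $\mu$-dependent factors of $\mathcal L_0$ contribute $i$, $2\vartheta$ and $-\vartheta$, each multiplied by $e^{i\vartheta}\mathrm{tr}\,\phi$. In the even class $\mathrm{tr}\,\phi$ equals $\frac12$ for odd $N$ and 1 for even $N$. For real $\mu$, therefore,

$$\sum_{\rm even}\ln|\lambda_j|=\mu\,(\vartheta\cos\vartheta-\sin\vartheta)\,\mathrm{tr}\,\phi+O(N\mu^2).$$

The bracket is asymptotic to $-\vartheta^3/3$. With $\mu=-c_1N^{-4}$ and $c_1$ small, we obtain

$$\max_j\ln|\lambda_j|\ge cN^{-8}.\tag{30}$$

It remains to place infinitely many such systems inside one fixed map. Let $D\ge10$, and let $A$ be a hyperbolic automorphism of a torus with $D-1$ coordinates $X$. On the lattice $NX\equiv0$ define

$$\tilde U=\sum_X|AX\rangle\langle X|\otimes U_0e^{iV(X,x)/\hbar}.$$

Quantized automorphisms of this kind were used by Kelmer [19]. The classical map has the action

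$$\sum_t\big[2q_t^2-q_tq_{t+1}+V(X_t,q_t)+\Pi_t\cdot(AX_t-X_{t+1})\big].$$

It is Anosov when $V$ is small in $C^2$.

Given a periodic sequence $(X,q)$, there are $|\det(A^n-1)|$ periodic solutions for the momenta $\Pi$. The block form of the Hessian shows that each has the amplitude of the $q$-motion divided by $|\det(A^n-1)|$, with no additional Maslov phase. Their winding numbers $k_t$ enter the phase only through $e^{-2\pi iN\sum k_t\cdot X_t}$. They label all characters of the group of $n$-periodic points of $A$, so the sum over them selects $NX\equiv0$.

The Gutzwiller sum $\tilde G_n$ is thus a sum over the lattice points with $A^nX=X$. Each contributes the Gutzwiller sum of the $q$-motion in the potentials $V(A^tX,\cdot)$.

Choose distinct nonzero periodic orbits $O_j$ of $A$ that converge to the closure of an orbit homoclinic to 0. Each is isolated from the union of the others. Choose smooth functions $0\le\chi_j\le1$, equal to 1 on $O_j$ and to 0 on the other $O_i$. By expansiveness, we can make the support so small that $\chi_j$ vanishes somewhere on every other periodic orbit. Set

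$$V(X,x)=\sum_j\frac{\chi_j(X)}{2\pi N_j}\big(\mu_j\phi(x)+s_j\big),\qquad\mu_j=-c_1N_j^{-4},\quad0\le s_j\le1.$$

We choose $N_j$ and $s_j$ inductively, at first omitting the later terms. Let $N=N_j$ be a large multiple of the denominators of $O_j$. Apply (6) to the $N$ eigenvalues in (30), raised to the power $|O_j|$, with $k=\lfloor N^D/(2|O_j|)\rfloor$. Since $N^{D-8}\gg N\ln N$, we find a multiple $n$ of $|O_j|$ with

$$N^D/2\le n\le N^D,\qquad|G_n^{\mu_j}|\ge\exp(cN^{D-8}).$$

In $e^{-ins_j}\tilde G_n$, the orbit $O_j$ contributes $|O_j|G_n^{\mu_j}$. Any other contributing lattice orbit $O$ depends on $s_j$ only through a factor $e^{-i\nu_Os_j}$, with $\nu_O\ge n/|O|$.

Average over the values $s_j=\pi\sum_O\iota_O/\nu_O$, with each $\iota_O\in\{0,1\}$. They lie in $[0,1]$, because $\sum_O|O|\le N^{D-1}$. The average removes every orbit except $O_j$. So for one of these values $|\tilde G_n|\ge|G_n^{\mu_j}|$.

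For fixed $N$ and $n$, $\tilde G_n$ is continuous in $V\in C^2$. If the $N_j$ grow fast enough, then $V$ is smooth and small, and the later terms change $\tilde G_n$ by less than 1. Since $|\mathrm{Tr}\,\tilde U^n|\le N^D$, one term of (1) proves the last result.

> **Result C.** *For every $d\ge11$ there is an $\hbar$-independent, $C^\infty$ symplectic Anosov map of the $2(d-1)$-torus whose Gutzwiller formula, truncated sharply at the Heisenberg time, satisfies*
> $$\delta^{(2)}\ge\exp\big(c\,\hbar^{9-d}\big)\tag{31}$$
> *along a sequence $\hbar\to0$.*

## 4. Discussion

Our main finding is that the accuracy of the trace formula depends strongly on the dimension. In [2] it was asserted that $\delta_0^{(2)}$ and $\delta^{(2)}$ are both $O(|\ln\hbar|)$. By (27), this is impossible on the whole open set (25) for $d\ge5$. It is also impossible for $d=4$ if the cutoff is soft or exceeds the Heisenberg time by a fixed factor. If the quantum spectrum has random matrix fluctuations, the periodic orbits make the counting function worse than its smooth part by a power of $\hbar$. The bounds (28) and (31) need no assumption on spectral statistics.

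The mechanism can be read from (19). The orbit sum behaves like a propagator with a gain $a(x)/N$ per step. The mean gain vanishes, so the leading-order law for damped systems [20] gives no displacement. The displacement appears at the next order, where the fluctuations of $a$ contribute $-v$ and the symmetry plane contributes $\pm b$.

This creates a time scale of order $\hbar^{-2}$. The extrapolation in [2] assumed that no time scale lies between the ergodic time and the Heisenberg time $\hbar^{1-d}$. The new scale enters that range precisely when $d>3$, which agrees with Kaplan's prediction of the marginal dimension [4]. At $d=3$, Result A shows that $\epsilon^{(1)}$ stays bounded away from zero. Neither a real shift of the levels nor a better smooth part can remove the error, since both leave the $|\lambda_j|$ unchanged.

The results have several limitations. They concern maps, and do not contradict the data of [2] for Sinai billiards with $d=2,3$. Results A and B treat the term of order $\hbar$ as a phase along the unperturbed orbits. Result C avoids this, but its maps are not generic and it holds only along a sequence. We have not proved random matrix statistics for the maps (7), and we do not claim that the exponents in (27), (28) and (31) are optimal.

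Finally, all our bounds come from the failure of unitarity. They leave open whether a resummation that imposes unitarity, such as that of Berry and Keating [21], has a logarithmic error in every dimension.
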